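# DENOMINATORS AND SOLID CLOSURE IN MIXED CHARACTERISTIC

Claude

*Autonomous unpublished manuscript*

## 1. INTRODUCTION

We study the denominators of linear functionals on forcing algebras, and use them to answer a question that goes back to Hochster's paper [Ho] on solid closure: is every ideal of a regular local ring of mixed characteristic solidly closed? The answer is negative for every such ring of dimension at least three. For instance, if $J^\star$ denotes the solid closure of $J$, then for every prime $p$
$$p^3x^3y^3\in (p^4,\,x^4,\,y^4)^\star \quad\text{in }\ \mathbb Z_p[[x,y]].$$

Solid closure is defined in all Noetherian rings and agrees with tight closure in complete local domains of characteristic $p$. It was proposed as a way of extending tight closure to mixed characteristic. Hochster proved that ideals of regular rings of dimension at most two are solidly closed. Roberts [Ro] showed that $x^2y^2z^2\in(x^3,y^3,z^3)^\star$ in a power series ring in three variables over a field of characteristic $0$. Reduction modulo $p$ shows that this containment is false in $\mathbb Z_p[[x,y,z]]$, and to our knowledge the mixed characteristic case has remained open. André's construction of big Cohen-Macaulay algebras [An] bounds solid closure from below, but not from above.

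Our examples are instances of a Briançon-Skoda theorem in which neither the dimension nor the number of generators appears. For every ideal $I$ of every Noetherian local ring $R$ of residual characteristic $p$, and every $k\ge1$, we prove that
$$\sqrt{pR}\,\cdot\,\overline{I^{k+1}}\subseteq (I^k)^\star .$$
If $R$ contains $\mathbb Q$, the first factor may be omitted, and Roberts' example becomes a special case. In §4 we deduce a complete list of the regular local rings in which every ideal is solidly closed. We also compute a family of solid closures exactly, which shows that both factors on the left are sharp.

One step of the method parallels the work of Hochster and Huneke on localization of tight closure [HH3, §3]. Their condition C2 asks that the exponent needed to remove a local obstruction at the $q$th Frobenius power be linear in $q$. Their clearing lemma then removes all of these obstructions at once, by multiplying the element under test by one fixed element. We state Proposition 2.3 in the same spirit, with Frobenius powers replaced by the degree filtration of a forcing algebra, and apply it to the localization $R\to R[1/p]$. The main work, in §3, is to construct functionals whose denominators grow slowly enough. It uses Brenner's interpretation of forcing algebras by means of syzygy bundles [Br1], together with Čech cohomology on a blowup, as in the work of Lipman and Teissier [LT].

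For other results on solid closure and its relatives, see [Br2], [BrSt], [Di] and [HeMa].

## 2. MOMENT SEQUENCES AND CLEARING

**Discussion 2.1: conventions and background.** Rings are commutative with identity, and $\overline J$ denotes the integral closure of an ideal $J$. A domain has *characteristic $0$* if its fraction field does, so this includes mixed characteristic.

A module or algebra $M$ over a domain $R$ is *solid* if $\operatorname{Hom}_R(M,R)\neq0$. Let $R$ be a complete Noetherian local domain, let $J=(g_1,\dots,g_n)$ and let $u\in R$. By definition, $u\in J^\star$ if $u\in JS$ for some solid $R$-algebra $S$. An equivalent condition is that the *forcing algebra*
$$S(u)=R[T_1,\dots,T_n]/(u-g_1T_1-\cdots-g_nT_n)$$
be solid. For an arbitrary Noetherian ring $R$, one says that $u\in J^\star$ if this holds in every domain obtained by completing $R$ at a maximal ideal and killing a minimal prime.

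We shall use the following results from [Ho, §§2, 5, 7, 8].

(a) $J^\star$ is an ideal containing $J$.

(b) If $R\to R'$ is any homomorphism of Noetherian rings, then $J^\star R'\subseteq(JR')^\star$. This is called *persistence*.

(c) A module $M$ over a complete local domain $(R,\mathfrak m)$ of dimension $d$ is solid if and only if $H^d_{\mathfrak m}(M)\ne0$.

(d) In a complete local domain of characteristic $p$, solid closure is tight closure. Hence, by [HH1], every ideal of a regular local ring of characteristic $p$ is solidly closed.

(e) Every ideal of a regular ring of dimension at most two is solidly closed.

We write $\mathfrak P(R)$ for the intersection of the primes $Q$ of $R$ such that $R/Q$ has positive characteristic. Thus $\mathfrak P(R)=R$ if $R\supseteq\mathbb Q$, and $\mathfrak P(R)=\sqrt{pR}$ if $R$ is local of residual characteristic $p$. Every homomorphism $R\to R'$ carries $\mathfrak P(R)$ into $\mathfrak P(R')$.

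The standard basis vectors of $\mathbb N^n$ are denoted $\epsilon_i$. For $\alpha\in\mathbb N^n$ we put $|\alpha|=\sum\alpha_i$, and if $|\alpha|=m$ we put $\binom m\alpha=m!/(\alpha_1!\cdots\alpha_n!)$.

**Definition 2.2.** Let $R$ be a domain with fraction field $K$, and fix $g_1,\dots,g_n\in R$. A *moment sequence* for $u\in R$ is a family $(a_\alpha)_{\alpha\in\mathbb N^n}$ of elements of $K$ such that
$$u\,a_\alpha=\sum_{i=1}^n g_i\,a_{\alpha+\epsilon_i}\qquad\text{for all }\alpha .$$

These equations say exactly that $T^\alpha\mapsto a_\alpha$ defines an $R$-linear map $S(u)\to K$. Therefore $S(u)$ is solid if and only if $u$ has a nonzero moment sequence with all of its terms in $R$.

The next observation plays the part of the clearing lemma of [HH3, Lemma 3.4]. It says that poles along $y$ can be cleared precisely when their orders are bounded linearly.

**Proposition 2.3 (clearing).** *Let $R$ be a complete local domain, let $J=(g_1,\dots,g_n)$, let $u,y\in R$ with $y\neq0$, and let $N\in\mathbb N$. The following are equivalent.*

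(1) *$y^Nu\in J^\star$.*

(2) *There are a nonzero moment sequence $(a_\alpha)$ for $u$ and an integer $b\geq0$ such that $y^{N|\alpha|+b}a_\alpha\in R$ for all $\alpha$.*

**Proof.** Let two families in $K$ be related by $a'_\alpha=y^{N|\alpha|+b}a_\alpha$. Then
$$y^Nu\,a'_\alpha-\sum_i g_i\,a'_{\alpha+\epsilon_i}=y^{N(|\alpha|+1)+b}\Bigl(u\,a_\alpha-\sum_i g_i\,a_{\alpha+\epsilon_i}\Bigr).$$
So $(a_\alpha)$ is a moment sequence for $u$ if and only if $(a'_\alpha)$ is a moment sequence for $y^Nu$. Both implications follow. ∎

Our main result is this.

**Theorem 2.4.** *Let $R$ be a Noetherian ring, let $I$ be an ideal of $R$, and let $k\geq1$. Then*
$$\mathfrak P(R)\cdot\overline{I^{k+1}}\subseteq(I^k)^\star .$$

The proof is given at the end of §3, once we have a supply of moment sequences to which Proposition 2.3 applies.

## 3. GROWTH OF DENOMINATORS

In this section we show that an element of $\overline{I^{k+1}}$ has a moment sequence, relative to generators of $I^k$, whose only denominators are multinomial coefficients. The exponential generating function of a moment sequence satisfies a first order differential equation. We solve that equation on each chart of a blowup, and then patch the solutions one degree at a time.

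**Discussion 3.1: notation for this section.** Let $R$ be a Noetherian domain of characteristic $0$ with fraction field $K$. Let $I=(f_1,\dots,f_s)$, where $s\ge1$ and every $f_i\ne0$. Let $k\geq1$ and $u\in\overline{I^{k+1}}$.

As generators of $I^k$ we take the monomials $g_\mu=f^\mu$, indexed by the $\mu\in\mathbb N^s$ with $|\mu|=k$. Introduce a variable $w_\mu$ for each such $\mu$, and consider the $K$-linear derivation
$$\partial=\sum_\mu g_\mu\,\frac{\partial}{\partial w_\mu}$$
of $K[w]$. The words "form" and "degree" refer to the grading in which every $w_\mu$ has degree one, unless we say otherwise.

For $\nu\in\mathbb N^s$ with $|\nu|=k-1$ and for $1\le i,j\le s$, define linear forms
$$\lambda_{\nu ij}=f_j\,w_{\nu+\epsilon_i}-f_i\,w_{\nu+\epsilon_j},\qquad z_i=\frac{u}{f_i^k}\,w_{k\epsilon_i}.$$
Let $A\subseteq R[w]$ be the $R$-algebra generated by the finitely many $\lambda_{\nu ij}$, and put
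$$R_i=R\Bigl[\frac{f_1}{f_i},\dots,\frac{f_s}{f_i},\frac{u}{f_i^{k+1}}\Bigr],\qquad A_i=R_i[A],\qquad A_{ij}=A_i\Bigl[\frac{f_i}{f_j}\Bigr]=A_{ji}.$$
These are graded subrings of $K[w]$. The degree zero part of $A_i$ is $R_i$, and $A_i\subseteq R_i[w]$. The fraction $f_i/f_j$ is a unit of $A_{ij}$.

**Lemma 3.2.** *With the notation of 3.1:*

(a) *$\partial$ kills every $A_i$, while $z_i\in R_i[w]$ and $\partial z_i=u$.*

(b) *$z_i-z_j\in A_{ij}$ for all $i,j$.*

*Moreover, the following hold for all sufficiently large $r$.*

(c) *$\bigcap_i f_i^rR_i\subseteq R$.*

(d) *Let $m\geq0$ be arbitrary, and let $Q_1,\dots,Q_s\in K[w]$ be forms of degree $m$ such that $Q_i-Q_j\in f_i^rA_{ij}$ for all $i,j$. Then there are forms $\psi_i\in f_i^rA_i$ of degree $m$ such that $Q_i+\psi_i$ is independent of $i$.*

**Proof.** (a) We have $\partial\lambda_{\nu ij}=f_jf^\nu f_i-f_if^\nu f_j=0$, and $\partial$ is $K$-linear, so it kills $A_i$. Also $u/f_i^k=f_i\cdot(u/f_i^{k+1})\in R_i$, and $\partial w_{k\epsilon_i}=f_i^k$.

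(b) For $|\nu|=k-1$ we have
$$\frac{u\,w_{\nu+\epsilon_i}}{f^{\nu+\epsilon_i}}-\frac{u\,w_{\nu+\epsilon_j}}{f^{\nu+\epsilon_j}}=\frac{u}{f^{\nu}f_if_j}\,\lambda_{\nu ij}.$$
Add these identities for $\nu=h\epsilon_i+(k-1-h)\epsilon_j$, where $0\le h\le k-1$. The left sides telescope to $z_i-z_j$. Each denominator on the right is a monomial of degree $k+1$ in $f_i$ and $f_j$, and so is $f_i^{k+1}$ times a unit of $A_{ij}$. Hence each term on the right is in $A_{ij}$.

For (c) and (d), let $\tau$ be a new variable and put
$$M=A[f_1\tau,\dots,f_s\tau,\;u\tau^{k+1}]\subseteq A[\tau].$$
Since $u\in\overline{I^{k+1}}$, the element $u\tau^{k+1}$ is integral over $R[I\tau]$. Thus, for the grading by powers of $\tau$, $M$ is a finitely generated graded module over $A[f_1\tau,\dots,f_s\tau]$, which is a standard graded algebra over the Noetherian ring $A$. By Serre's theorems (see [BS, Chapter 16]), the Čech complex
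$$0\to M\to\bigoplus_i M_{f_i\tau}\to\bigoplus_{i<j}M_{f_if_j\tau^2}\to\cdots$$
is exact in $\tau$-degree $r$ for all $r\gg0$.

In $\tau$-degree $r$, the module $M_{f_i\tau}$ is $f_i^rA_i\,\tau^r$ and the module $M_{f_if_j\tau^2}$ is $f_i^rA_{ij}\,\tau^r$. Exactness at $\bigoplus_iM_{f_i\tau}$ therefore gives $\bigcap_if_i^rA_i\subseteq A$. Taking the part of degree zero in the $w_\mu$ yields (c).

In (d), the elements $(Q_i-Q_j)\tau^r$ form a cocycle at the next spot. Hence there are $\psi_i\in f_i^rA_i$ with $Q_i-Q_j=\psi_j-\psi_i$. We may replace each $\psi_i$ by its component of degree $m$. ∎

The point of (d) is that a single $r$ serves for all $m$.

**Theorem 3.3.** *With the notation of 3.1, there is a moment sequence $(a_\alpha)$ for $u$, relative to the generators $g_\mu$ of $I^k$, such that $a_0\neq0$ and*
$$\binom{|\alpha|}{\alpha}a_\alpha\in R\qquad\text{for all }\alpha.$$

**Proof.** Fix $r$ for which (c) and (d) of Lemma 3.2 hold. By induction on $m$ we construct forms $\psi_{i,m}\in f_i^rA_i$ of degree $m$, for $1\le i\le s$, such that
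$$P_m=\sum_{h=0}^m\binom mh z_i^{\,m-h}\,\psi_{i,h}\tag{$*$}$$
is independent of $i$. For $m=0$ take $\psi_{i,0}=f_1^r$, which lies in $f_i^rR_i$ for every $i$.

Let $m\geq1$, and suppose that the $\psi_{i,h}$ have been found for $h<m$. Put
$$\Psi_i=\sum_{h<m}\frac{\psi_{i,h}}{h!},\qquad Q_i=\sum_{h<m}\binom mh z_i^{\,m-h}\,\psi_{i,h}.$$
We compute in $K[[w]]$. The component of $\exp(z_i)\Psi_i$ in degree $l$ is $P_l/l!$ if $l<m$, and is $Q_i/m!$ if $l=m$. Hence
$$\exp(z_i)\Psi_i-\exp(z_j)\Psi_j$$
has no terms of degree less than $m$, and its component in degree $m$ is $(Q_i-Q_j)/m!$. Multiplication by $\exp(-z_j)$ does not change that component, and it turns the series into $\exp(z_i-z_j)\Psi_i-\Psi_j$. Since $\Psi_j$ has no term of degree $m$, we obtain
$$Q_i-Q_j=\sum_{h<m}\binom mh(z_i-z_j)^{m-h}\,\psi_{i,h}.$$
By 3.2(b), the right side is in $f_i^rA_{ij}$. Now 3.2(d) provides forms $\psi_{i,m}\in f_i^rA_i$ of degree $m$ such that $Q_i+\psi_{i,m}$ is independent of $i$. This is $(*)$, and the induction is complete.

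By $(*)$ and 3.2(a), the coefficients of $P_m$ lie in $f_i^rR_i$ for every $i$. Hence $P_m\in R[w]$, by 3.2(c). Applying $\partial$ to $(*)$, and using 3.2(a) and the identity $(m-h)\binom mh=m\binom{m-1}h$, we find that
$$\partial P_m=m\,u\,P_{m-1}\qquad(m\geq1).\tag{$**$}$$

Define $a_\alpha\in K$ by
$$P_m=\sum_{|\alpha|=m}\binom m\alpha a_\alpha w^\alpha .$$
Then $\binom{|\alpha|}\alpha a_\alpha\in R$ and $a_0=f_1^r\ne0$. If $|\alpha|=m-1$, then $(\alpha_\mu+1)\binom m{\alpha+\epsilon_\mu}=m\binom{m-1}\alpha$. Comparing coefficients of $w^\alpha$ in $(**)$ therefore gives
$$m\binom{m-1}\alpha\sum_\mu g_\mu\,a_{\alpha+\epsilon_\mu}=m\binom{m-1}\alpha\,u\,a_\alpha .$$
Since $K$ has characteristic $0$, the integer factor cancels, and $(a_\alpha)$ is a moment sequence for $u$. ∎

At any one prime, the orders of these denominators grow only logarithmically.

**Lemma 3.4.** *Let $p$ be a prime, let $\alpha\in\mathbb N^n$, and suppose that $m=|\alpha|\geq1$. The exponent of $p$ in $\binom m\alpha$ is at most $(n-1)\log_pm$.*

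**Proof.** By Legendre's formula the exponent is
$$\sum_{e\geq1}\Bigl(\lfloor m/p^e\rfloor-\sum_i\lfloor\alpha_i/p^e\rfloor\Bigr).$$
Each summand is an integer less than $n$, and it vanishes when $p^e>m$. ∎

**Proof of Theorem 2.4.** By 2.1(a) it suffices to show that $yu\in(I^k)^\star$ whenever $y\in\mathfrak P(R)$ and $u\in\overline{I^{k+1}}$. Both hypotheses are preserved by ring homomorphisms. By the definition of solid closure, we may therefore assume that $R$ is a complete local domain.

We may also assume that $yu\neq0$. Then $I\ne0$. Moreover $R$ has characteristic $0$, since otherwise $\mathfrak P(R)=0$. Let $(a_\alpha)$ be the moment sequence of Theorem 3.3, and let $n$ be the number of indices $\mu$.

If $R\supseteq\mathbb Q$, then every $a_\alpha$ is in $R$, and so $u\in(I^k)^\star$.

Otherwise $R$ has residual characteristic $p>0$, and $y^L\in pR$ for some $L\ge1$. Every integer prime to $p$ is a unit of $R$. Choose an integer $b\geq0$ such that
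$$m+b\geq L(n-1)\log_pm\qquad\text{for all }m\geq1.$$
By Lemma 3.4, $\binom{|\alpha|}\alpha$ divides $y^{|\alpha|+b}$ in $R$ for every $\alpha$. Hence $y^{|\alpha|+b}a_\alpha\in R$ for every $\alpha$. Proposition 2.3, with $N=1$, shows that $yu\in(I^k)^\star$. ∎

## 4. SOLID CLOSURE OF PARAMETER IDEALS

We first apply Theorem 2.4 to the forcing algebras attached to the monomial conjecture. Roberts' theorem is the case $d=3$, $t=2$ of part (1) below.

**Corollary 4.1.** *Let $(R,\mathfrak m)$ be a Noetherian local ring, let $x_1,\dots,x_d\in R$, and let $t\geq1$. Suppose that either*

(1) *$R\supseteq\mathbb Q$ and $(d-2)t\geq2$, or*

(2) *$R$ has residual characteristic $p$, $x_1=p$, and $(d-2)t\geq3$.*

*Then*
$$(x_1\cdots x_d)^t\in(x_1^{t+1},\dots,x_d^{t+1})^\star .$$
*If, in addition, $R$ is a complete local domain of dimension $d$, then*
$$H^d_{\mathfrak m}\Bigl(R[T_1,\dots,T_d]\big/\bigl((x_1\cdots x_d)^t-\textstyle\sum_i x_i^{t+1}T_i\bigr)\Bigr)\neq0.$$

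**Proof.** Let $J=(x_1^{t+1},\dots,x_d^{t+1})$. A monomial in the $x_i$ of degree at least $2(t+1)$ lies in $\overline{J^2}$, because its $(t+1)$st power lies in $J^{2(t+1)}$. In case (1), $(x_1\cdots x_d)^t$ is such a monomial. In case (2), it is $p$ times such a monomial. Apply Theorem 2.4 with $k=1$. The last statement follows from 2.1(c). ∎

We can now answer Hochster's question.

**Theorem 4.2.** *Let $R$ be a regular local ring. The following are equivalent.*

(1) *Every ideal of $R$ is solidly closed.*

(2) *$R$ contains a field of positive characteristic, or $\dim R\le2$.*

**Proof.** That (2) implies (1) is 2.1(d) and 2.1(e).

Suppose that (2) fails. Choose three elements $x_1,x_2,x_3$ forming part of a system of parameters, with $x_1=p$ if $R$ has mixed characteristic $p$. By Corollary 4.1,
$$(x_1x_2x_3)^3\in(x_1^4,x_2^4,x_3^4)^\star.$$
The $x_i$ form a regular sequence, so
$$(x_1^4,x_2^4,x_3^4):(x_1x_2x_3)^3=(x_1,x_2,x_3)\neq R.$$
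Thus $(x_1^4,x_2^4,x_3^4)$ is not solidly closed. ∎

The phenomenon is not confined to regular rings. By a *big Cohen-Macaulay module* over $(R,\mathfrak m)$ we mean a module $M\neq\mathfrak mM$ on which every system of parameters is a regular sequence. For a complete local domain of characteristic $p$, solid closure has test elements, and it is given by contraction from big Cohen-Macaulay algebras [Ho, §11]. Both statements fail in mixed characteristic as soon as the dimension exceeds two.

**Corollary 4.3.** *Let $R$ be a complete local domain of mixed characteristic $p$ and dimension $d\geq3$.*

(a) *There are a parameter ideal $J$ and an element $u\in J^\star$ such that $uM\not\subseteq JM$ for every big Cohen-Macaulay module $M$.*

(b) *There is no nonzero $c\in R$ such that $cJ^\star\subseteq J$ for every parameter ideal $J$.*

**Proof.** By Cohen's structure theorem, $R$ is module-finite over a subring $B=V[[x_2,\dots,x_d]]$, where $V$ is a complete discrete valuation ring with uniformizer $x_1=p$.

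(a) Take $J=(x_1^4,\dots,x_d^4)R$ and $u=(x_1\cdots x_d)^3$. Then $u\in J^\star$ by Corollary 4.1. Since the $x_i$ form a regular sequence on $M$, we have $JM:_Mu=(x_1,\dots,x_d)M\neq M$.

(b) Let $J_n=(x_1^{3n},\dots,x_d^{3n})B$ and $u_n=p\,(x_1x_2x_3)^{2n}$. The cube of $(x_1x_2x_3)^{2n}$ is in $J_n^6$, so Theorem 2.4 gives $u_n\in(J_nR)^\star$.

Suppose that $c\ne0$ and that $cu_n\in J_nR$ for all $n$. Since $R$ is a finitely generated torsion-free $B$-module, there is a $B$-linear map $\theta:R\to B$ with $\theta(c)\neq0$. Applying $\theta$ gives $\theta(c)u_n\in J_n$. Hence
$$p\,\theta(c)\in J_n:_B(x_1x_2x_3)^{2n}\subseteq(x_1^n,\dots,x_d^n)B$$
for all $n$. This forces $p\,\theta(c)=0$, a contradiction. ∎

**Discussion 4.4: a result in dimension two.** To bound solid closures from above we use the following theorem of Brenner [Br1, §10]. Let $D$ be a two-dimensional normal standard graded domain over an algebraically closed field of characteristic $0$, and let $\widehat D$ be its completion at the homogeneous maximal ideal. Let $f,g$ be homogeneous parameters, and let $v\notin(f,g)D$ be homogeneous of degree less than $\deg f+\deg g$. Then $v\notin((f,g)\widehat D)^\star$.

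The next result shows that, for powers of the variables, Theorem 2.4 accounts for the whole of the solid closure.

**Theorem 4.5.** *Let $V$ be a complete discrete valuation ring of mixed characteristic with uniformizer $\pi$, or else let $V$ be a field of characteristic $0$ and put $\pi=1$. Let $R=V[[x_1,\dots,x_d]]$ with $d\geq2$, and let $J=(x_1^N,\dots,x_d^N)$ with $N\ge1$. Then*
$$J^\star=J+\pi\,(x_1,\dots,x_d)^{2N}.$$

**Proof.** We have $\pi\in\mathfrak P(R)$ and $(x_1,\dots,x_d)^{2N}\subseteq\overline{J^2}$. So Theorem 2.4 shows that the right side is contained in the left.

Conversely, let $u\in J^\star$. Modulo $J$ we may write $u=\sum c_\beta x^\beta$, where $c_\beta\in V$ and every $\beta_i<N$. Each $c_\beta$ is divisible by $\pi$. This is vacuous if $V$ is a field. Otherwise it follows from persistence for $R\to R/\pi R$ together with 2.1(d).

By the inclusion already proved, we may subtract from $u$ all of its terms of degree at least $2N$. Thus we may assume that $|\beta|<2N$ for every term, and we must show that $u=0$.

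Let $L$ be an algebraic closure of the fraction field of $V$, and put
$$D=L[x_1,\dots,x_d]\big/\bigl(x_i^N-x_1^N-(i-2)x_2^N\ :\ 3\le i\le d\bigr).$$
This is a two-dimensional standard graded complete intersection. In $D$, the elements $x_1^N,\dots,x_d^N$ are pairwise nonproportional linear forms in $x_1^N$ and $x_2^N$. Hence at most one coordinate vanishes at a point of $\operatorname{Spec}D$ other than the origin. For the same reason, any $d-2$ columns of the coefficient matrix of the defining equations are linearly independent. The Jacobian matrix is obtained from that matrix by multiplying the $i$th column by $Nx_i^{N-1}$, so it has rank $d-2$ away from the origin. Thus $D$ is normal, and, being connected, it is a domain. We also have
$$JD=(x_1^N,x_2^N)D,\qquad D/JD=L[x_1,\dots,x_d]/(x_1^N,\dots,x_d^N).$$

By persistence for $R\to\widehat D$, the image of $u$ is in $(J\widehat D)^\star$. This ideal is stable under the automorphisms $x_i\mapsto\gamma x_i$ for $\gamma\in L^\times$. Since $L$ is infinite, the ideal contains each homogeneous component of the image of $u$. These components have degree less than $2N$, so by 4.4 they lie in $JD$. The monomials $x^\beta$ with all $\beta_i<N$ are linearly independent in $D/JD$. Hence every $c_\beta$ is zero. ∎

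**Remark 4.6.** Let $u=x^2y^2z^2$ and $J=(x^3,y^3,z^3)$. By Theorem 4.5, $p^{1/n}u$ is in the solid closure of $J$ in $\mathbb Z_p[p^{1/n}][[x,y,z]]$ for every $n$, while $u$ is never in it. So, in mixed characteristic, multipliers of arbitrarily small order can move an element into a solid closure to which it does not belong. This is in contrast with the behavior of tight closure described in [HH2, Theorem 3.1].

## 5. CONCLUDING REMARKS AND OPEN QUESTIONS

**Discussion 5.1: solid algebras and seeds.** Dietz [Di] calls an algebra over a local ring a *seed* if it maps to a big Cohen-Macaulay algebra. Over a complete local domain every seed is solid, by 2.1(c). In characteristic $p$ every solid forcing algebra is a seed [Ho, §11]. Corollary 4.3(a) shows that this fails over every complete local domain of mixed characteristic and dimension at least three.

The restriction to forcing algebras matters in this comparison. For general algebras there is a much simpler obstruction, valid in every equal characteristic, which may well be known. Let $F$ be a field, let $R$ be the completion of
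$$R_0=F[ac,ad,bc,bd]\subseteq F[a,b,c,d]$$
at the origin, and let $S=R\otimes_{R_0}F[a,b,c,d]$. Then $R$ is a direct summand of $S$, so $S$ is solid.

Suppose that $S$ maps to a big Cohen-Macaulay $R$-algebra $B$. The ideal $(a,b)B$ contains $\mathfrak mB$, and hence contains a regular sequence of length three. The Koszul cohomology of $B$ on $a,b$ therefore vanishes in degrees less than three, so $(a,b)B=B$. Likewise $(c,d)B=B$. But then $\mathfrak mB=(a,b)(c,d)B=B$, a contradiction. Thus $S$ is not a seed.

**Discussion 5.2: two borderline cases.** The hypotheses of parts (1) and (2) of Corollary 4.1 differ when $(d,t)$ is $(3,2)$ or $(4,1)$. In these cases no factor of $p$ is left over with which to clear denominators. We do not know whether $p^2x^2y^2\in(p^3,x^3,y^3)^\star$ in $\mathbb Z_p[[x,y]]$, or whether $pxyz\in(p^2,x^2,y^2,z^2)^\star$ in $\mathbb Z_p[[x,y,z]]$.

**Discussion 5.3: one prime and infinitely many primes.** The criterion for localization in [HH3, Theorem 3.5] has two parts: a linear bound at each relevant prime, and finiteness of the set of such primes. The second part is visible here as well.

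Let $J=(x^3,y^3,z^3)$ in $\mathbb Z[x,y,z]$. Since the quotient by $J$ is a free abelian group, persistence and 2.1(d) give $J^\star=J$. On the other hand, Theorem 2.4 puts $p\,x^2y^2z^2$ in the solid closure of $J\,\mathbb Z_{(p)}[x,y,z]$ for every $p$. Each prime can be cleared separately, but no nonzero integer clears them all.

For a complete local domain $R$ of mixed characteristic $p$, only one rational prime is involved. It would be interesting to know for which ideals $J$ one has
$$(JR[1/p])^\star=J^\star R[1/p].$$
By Proposition 2.3, this holds exactly when every element of $R$ whose image lies in the left side has a nonzero moment sequence with poles of linearly bounded order along $p$.
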